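\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\val}{\mathrm{val}}

\begin{document}
\title[Overconvergence for toric Fano varieties]{$P$-adic Gamma classes of toric Fano varieties: \\ a short proof of overconvergence}
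\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Pomerleano and Seidel proved that, for the quantum connection of a toric Fano variety, the Frobenius structure determined by the $p$-adic Gamma class is overconvergent. We give a short proof. Givental's hypergeometric series and a one-variable identity yield a closed formula for the inverse Frobenius, which can be estimated term by term.
\end{abstract}

\maketitle

\section{Introduction}
Fix a closed monotone symplectic manifold $M$. Small quantum multiplication by the first Chern class, acting on even degree cohomology, is a polynomial
\begin{equation} \label{eq:a}
A(q) = c_1(TM) \ast_q \cdot = A_0 + qA_1 + q^2 A_2 + \cdots
\end{equation}
The coefficient $A_k$ comes from rational curves of Chern number $k$. It has degree $2-2k$ and is defined over $\bZ$. The quantum connection is $q\partial_q + A(q)$.

Let $p$ be an odd prime. Choose $\pi$ with $\pi^{p-1} = -p$, so that $K = \bQ_p(\pi)$ is the $p$-th cyclotomic extension of $\bQ_p$; the choice will play no role. Valuations are normalized by $\val(p) = 1$. After substituting $q = \pi t$, a {\em Frobenius structure} for the quantum connection is a series $\Phi(t) = \Phi_0 + t\Phi_1 + \cdots$ of endomorphisms of $H^{\mathrm{even}}(M;K)$, with $\Phi_0$ invertible, which solves
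\begin{equation} \label{eq:frobenius}
t\partial_t \Phi(t) + A(\pi t)\Phi(t) - p\,\Phi(t) A(\pi t^p) = 0.
\end{equation}
It is {\em overconvergent} if its $p$-adic radius of convergence exceeds $1$. Write $\Gamma_p(TM)$ for the multiplicative characteristic class defined by the Taylor series at $0$ of Morita's Gamma function. Exactly one Frobenius structure has constant term
\begin{equation} \label{eq:constant}
\Phi_0(x) = p^{-\deg(x)/2}\, \Gamma_p(TM) \smile x.
\end{equation}

\begin{conjecture}[{\cite[Conjecture 1.2]{bps}}] \label{th:conjecture}
That Frobenius structure is overconvergent.
\end{conjecture}

The earlier work closest to this paper is the following.
\begin{itemize} \itemsep.5em
\item Dwork \cite{dwork74} and Sperber \cite{sperber77} found overconvergent Frobenius structures for the equations associated with $\bC P^1$ and $\bC P^n$, respectively.

\item Bai, Pomerleano and Seidel \cite[Theorem 1.9]{bps} proved Conjecture \ref{th:conjecture} for all toric Fano varieties. They identify the quantum connection with the twisted de Rham cohomology of the mirror, and let Dwork's operator act on two Banach space versions of the de Rham complex. One version gives the constant term, and the other gives overconvergence. The cohomology of each is determined by lifting a computation from characteristic $p$.

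\item The link between Dwork's operator and $\Gamma_p$ goes back to Boyarsky \cite{boyarsky}. Adolphson and Sperber \cite{adolphson-sperber} multiply one-variable identities of that kind to find the action of Dwork's operator on $A$-hypergeometric series. We use the same separation of variables, with cohomology classes in place of their rational parameters. For other computations of Frobenius constant terms by means of $\Gamma_p$, see \cite{shapiro, kedlaya, beukers-vlasenko}.
\end{itemize}

Our purpose is to give a simpler proof of the theorem from \cite{bps}:

\begin{theorem} \label{th:main}
Let $M$ be a smooth projective toric Fano variety, and $p$ any odd prime. Then the Frobenius structure with constant term \eqref{eq:constant} is overconvergent. More precisely, there is a constant $C$ such that
\begin{equation} \label{eq:main}
\val(\Phi_k) \geq \frac{p-1}{p^2}\,k - C \quad \text{for all } k \geq 0.
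\end{equation}
\end{theorem}

The rate in \eqref{eq:main} is also implicit in \cite[Section 10]{bps}.

Instead of constructing an overconvergent operator and then identifying its constant term, we start with the formal solution of \eqref{eq:frobenius} and \eqref{eq:constant}, and evaluate its inverse on the iterated covariant derivatives of $1 \in H^0(M)$. The result is Proposition \ref{th:formula}. It has the shape of Dwork's operator acting on monomials, as in \cite[Section 7]{bps}, which is what suggested it. However, here it is an identity satisfied by a matrix that is already defined, so there is no cohomology to compute. The estimate then rests on one observation: for degree reasons, those covariant derivatives are polynomials in $q^{-1}$ with integer coefficients. This removes the need for de Rham complexes, Banach spaces, reduction mod $p$, and a separate determination of the constant term.

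Sections \ref{sec:functions} and \ref{sec:formal} contain the one-variable identity and the formal theory. Section \ref{sec:toric} introduces the covariant derivatives, Section \ref{sec:formula} proves the formula, and Section \ref{sec:overconvergence} concludes. No result of \cite{bps} is used. Apart from textbook material, the only input is Givental's formula for the $J$-function (Theorem \ref{th:givental}), a statement over $\bQ$ in which $p$ does not appear. The Appendix shows that it follows in a few lines from the properties of shift operators which \cite{bps} takes from the literature. Thus the simplification does not come from assuming more geometry.

\section{Background on the Dwork exponential\label{sec:functions}}
Set
\begin{equation}
F(q) = -q^p/p, \qquad D(q) = \exp(q - F(q)) = \sum_{m \geq 0} d_m q^m, \qquad \sigma = \frac{2p-1}{p^2(p-1)}.
\end{equation}
Note that $F(\pi t) = \pi t^p$. Since $p \geq 3$, we have $2p-1 < p(p-1)$, or equivalently
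\begin{equation} \label{eq:p-sigma}
p\sigma < 1.
\end{equation}
All estimates will be expressed through the subring
\begin{equation} \label{eq:ring}
R = \Big\{ \sum_k r_k q^k \in \bQ_p((q)) \;:\; \val(r_k) \geq -\sigma k \text{ for all } k \Big\}.
\end{equation}

\begin{lemma} \label{th:ring}
$R$ contains $F(q)^{-1}$, $D(q)$ and $D(q)^{-1}$.
\end{lemma}

\begin{proof}
For $F(q)^{-1} = -pq^{-p}$, use \eqref{eq:p-sigma}. The statement for $D(q)$ is Dwork's classical estimate, whose proof we recall. The Artin-Hasse series $\exp(\sum_{k \geq 0} q^{p^k}/p^k)$ lies in $\bZ_p[[q]] \subset R$, see \cite[Chapter 7]{robert}. One obtains $D(q)$ by multiplying it with $\exp(-q^{p^k}/p^k)$ for all $k \geq 2$. In such a factor, the coefficient of $q^{jp^k}$ has valuation at least $-j(k + \frac{1}{p-1}) \geq -\sigma j p^k$. Finally, $D(q)^{-1} = D(-q)$ because $p$ is odd.
\end{proof}

Morita's $\Gamma_p: \bZ_p \rightarrow \bZ_p^\times$ is the continuous function whose value at an integer $k \geq 0$ is $(-1)^k \prod_{0<j<k,\, p \nmid j} j$, see \cite[Chapter 7]{robert}. In particular,
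\begin{equation} \label{eq:morita}
\Gamma_p(pz) = \frac{(pz)!}{(-p)^z\, z!} \quad \text{for } z \in \bZ^{\geq 0}.
\end{equation}
Following \cite{adolphson-sperber}, define rational functions $[z]_l$, for $l \in \bZ$, by
\begin{equation} \label{eq:bracket}
[z]_l = \begin{cases} \big((z+1)(z+2)\cdots(z+l)\big)^{-1} & l \geq 0, \\
z(z-1)\cdots(z+l+1) & l<0. \end{cases}
\end{equation}
They are regular at $z = 0$ and satisfy
\begin{equation} \label{eq:recursion}
[z]_0 = 1, \qquad (z+l)[z]_l = [z]_{l-1}.
\end{equation}
For $z \in \bZ^{\geq 0}$ we have $[z]_l = z!/(z+l)!$, where $1/k! = 0$ for $k<0$.

The next identity is a form of Boyarsky's formula \cite{boyarsky}. Its $a = 0$ case is equivalent to the Mahler expansion used in \cite[Section 8]{bps}.

\begin{lemma} \label{th:identity}
For every $a \in \bZ$, the following holds in $\bQ_p[[z]]$, with the sum converging coefficientwise:
\begin{equation} \label{eq:identity}
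\Gamma_p(pz)^{-1}\, [pz]_a = \sum_{\substack{m \geq 0,\; l \in \bZ \\ m + pl = a}} d_m\, (-p)^{-l}\, [z]_l.
\end{equation}
\end{lemma}

\begin{proof}
First let $z$ be a nonnegative integer. Comparing coefficients of $q^{pz+a}$ in $\exp(q) = D(q)\exp(F(q))$ gives
\[
\frac{1}{(pz+a)!} = \sum_{m+pl = a} d_m \frac{(-p)^{-z-l}}{(z+l)!}.
\]
Multiply by $(-p)^z z!$ and use \eqref{eq:morita}. The outcome is \eqref{eq:identity} for that value of $z$.

Now let $z$ be a variable. Only finitely many terms of \eqref{eq:identity} have $l>0$, and they are analytic near $0$. Each remaining term is a polynomial whose coefficients, by Lemma \ref{th:ring}, have valuation at least
\[
-\sigma m - l = -\sigma a - (1-p\sigma) l.
\]
By \eqref{eq:p-sigma}, this tends to $+\infty$ as $l \rightarrow -\infty$. Hence the sum is a power series which converges near $0$, and can be evaluated there term by term. Since $\bZ^{\geq 0}$ is dense in $\bZ_p$, continuity shows that the two sides of \eqref{eq:identity} agree on a neighbourhood of $0 \in \bZ_p$. They therefore have the same Taylor series.
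\end{proof}

\section{Background on Frobenius structures\label{sec:formal}}
Let $p^{\deg/2}$ be the ring automorphism of $H^{\mathrm{even}}(M;\bQ_p)$ which is $p^k$ in degree $2k$. The inverse of \eqref{eq:constant} is
\begin{equation} \label{eq:psi-0}
\Psi_0(x) = p^{\deg/2}\big(\Gamma_p(TM)^{-1} \smile x\big).
\end{equation}
Since $A_0$ is the cup product with a degree $2$ class, $\Psi_0 A_0 = pA_0\Psi_0$. Let $S(q) = \mathit{id} + O(q)$ be a series of endomorphisms of $H^{\mathrm{even}}(M;\bQ)$ such that
\begin{equation} \label{eq:gauge}
S(q) \circ (q\partial_q + A(q)) = (q\partial_q + A_0) \circ S(q);
\end{equation}
we will specify one in Section \ref{sec:toric}. Define
\begin{equation} \label{eq:psi}
\Psi(q) = S(F(q))^{-1}\, \Psi_0\, S(q).
\end{equation}
The following is standard; compare \cite[Section 3]{bps}, where determinants are likewise used to pass between a Frobenius structure and its inverse.

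\begin{lemma} \label{th:formal}
(i) $\Phi(t) = \Psi(\pi t)^{-1}$ is the unique Frobenius structure with constant term \eqref{eq:constant}.

(ii) $\det \Psi(q) = \det(\Psi_0)\, D(q)^{\tau}$, where $\tau = \mathrm{tr}(A_1) \in \bZ$.
\end{lemma}

\begin{proof}
(i) Read from right to left, the three factors in \eqref{eq:psi} transform $q\partial_q + A(q)$ successively into
\[
q\partial_q + A_0, \qquad q\partial_q + pA_0, \qquad q\partial_q + pA(F(q)).
\]
Hence $(q\partial_q + A(q)) \circ \Psi^{-1} = \Psi^{-1} \circ (q\partial_q + pA(F(q)))$, which becomes \eqref{eq:frobenius} for $q = \pi t$. If two solutions with the same constant term differed, the leading term $t^k X$ of their difference would satisfy $kX + A_0X - pXA_0 = 0$, with $k>0$. That is impossible, because $X \mapsto A_0X - pXA_0$ is nilpotent.

(ii) For degree reasons, $A_k$ is traceless unless $k = 1$. Hence \eqref{eq:gauge} gives $q\partial_q \log \det S(q) = \mathrm{tr}(A(q) - A_0) = \tau q$, which means that $\det S(q) = \exp(\tau q)$. Insert this into \eqref{eq:psi}.
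\end{proof}

\section{The quantum connection of a Fano toric variety\label{sec:toric}}
From now on, $M$ is a smooth projective toric Fano variety.

\subsection{Toric notation}
Let $N$ be the lattice of the fan, $\bfe_1,\dots,\bfe_r \in N$ the primitive vectors along its rays, and $u_1,\dots,u_r \in H^2(M;\bZ)$ the classes of the corresponding toric divisors.

\begin{convention}
For $\vec{a} \in \bZ^r$, write
\[
|\vec{a}| = \sum_i a_i, \qquad \bfe(\vec{a}) = \sum_i a_i\bfe_i, \qquad \bfq^{\vec{a}} = \prod_i q_i^{a_i}, \qquad
[u]_{\vec{a}} = \prod_i\, [u_i]_{a_i} \in H^*(M;\bQ).
\]
Note that $|\vec{a}|$ can be negative. The letter $\vec{m}$ always stands for an element of $(\bZ^{\geq 0})^r$, and $d_{\vec{m}} = d_{m_1} \cdots d_{m_r}$.
\end{convention}

We use the following facts from \cite{cox-little-schenck}. The ring $H^*(M;\bZ)$ is torsion-free, and generated by the $u_i$. Intersection numbers with the toric divisors identify $H_2(M;\bZ)$ with $\{\vec{a} \in \bZ^r : \bfe(\vec{a}) = 0\}$. Since the fan is smooth and complete, every element of $N$ is of the form $\bfe(\vec{m})$. The total Chern class is $\prod_i (1+u_i)$. Hence the Chern number of a homology class $\vec{a}$ is $|\vec{a}|$, and
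\begin{equation} \label{eq:toric-gamma}
\Gamma_p(TM) = \prod_i \Gamma_p(u_i).
\end{equation}
Because the $u_i$ are nilpotent, \eqref{eq:bracket} shows that
\begin{equation} \label{eq:support}
[u]_{\vec{a}} = (\text{an invertible class}) \smile \prod_{a_i<0} u_i.
\end{equation}

\subsection{Givental's formula}
Let $\ast_{\bfq}$ be the quantum product in which curves of class $\vec{a}$ have weight $\bfq^{\vec{a}}$. As for any monotone manifold, its structure constants are integers \cite[Chapter 7]{mcduff-salamon}; here, as usual, we identify symplectic and algebraic Gromov-Witten invariants \cite{li-tian}. The product is graded if one sets $\deg(q_i) = 2$, and nonconstant curves have $|\vec{a}|>0$. Consider the operators
\begin{equation}
\nabla_i = \partial_{q_i} + q_i^{-1}(u_i \ast_{\bfq} \cdot), \qquad
\delta_i = \partial_{q_i} + q_i^{-1}(u_i \smile \cdot).
\end{equation}
Genus zero two-point descendant invariants define a series $\bfS$ of endomorphisms of $H^*(M;\bQ)$,
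\[
\int_M \bfS(x) \smile y = \int_M x \smile y + \sum_{\vec{a} \neq 0} \sum_{k \geq 0} \langle x, \psi^k y \rangle_{\vec{a}}\; \bfq^{\vec{a}},
\]
where $\vec{a}$ runs over classes of curves. Since $c_1(TM)$ is ample, there are only finitely many terms for each value of $|\vec{a}|$. The basic property of this series \cite[Section 1]{givental}, \cite[Section 10.2]{cox-katz} is that
\begin{equation} \label{eq:intertwine}
\bfS \circ \nabla_i = \delta_i \circ \bfS.
\end{equation}
Define $S(q)$ by setting all $q_i = q$ in $\bfS$. Multiplying \eqref{eq:intertwine} by $q_i$ and summing over $i$ shows that $S(q)$ satisfies \eqref{eq:gauge}.

\begin{theorem}[Givental] \label{th:givental}
For a smooth projective toric Fano variety,
\begin{equation} \label{eq:givental}
\bfS(1) = \sum_{\bfe(\vec{a}) = 0} [u]_{\vec{a}}\; \bfq^{\vec{a}}.
\end{equation}
\end{theorem}

This is the equality $J = I$ from \cite[Theorem 0.1, and part (a) of the Example following it]{givental}, with $\hbar = 1$ and the common exponential prefactor removed. See \cite{iritani-shift} for another proof. The sum is often restricted to the Mori cone, which makes no difference. Indeed, if $[u]_{\vec{a}} \neq 0$, then by \eqref{eq:support} the toric divisors with $a_i<0$ share a torus fixed point. Every nef class is a nonnegative combination of the toric divisors missing that point, hence is nonnegative on $\vec{a}$.

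\subsection{Derivatives of the unit}
For $\bfn \in N$, set
\begin{equation} \label{eq:i-and-x}
I_{\bfn}(q) = \sum_{\bfe(\vec{a}) = -\bfn} [u]_{\vec{a}}\; q^{|\vec{a}|}, \qquad
x_{\bfn}(q) = S(q)^{-1} I_{\bfn}(q).
\end{equation}
Such lattice-indexed families are familiar from $A$-hypergeometric systems \cite{borisov-horja} and toric mirror symmetry \cite{iritani-mirror}, where $x_{\bfn}$ corresponds to a monomial on the mirror torus.

\begin{lemma} \label{th:generators}
(i) Given $\bfn$ and $k$, only finitely many $\vec{a}$ satisfy $\bfe(\vec{a}) = -\bfn$, $|\vec{a}| \leq k$ and $[u]_{\vec{a}} \neq 0$. Hence, \eqref{eq:i-and-x} defines Laurent series.

(ii) Each $x_{\bfn}$ lies in $H^*(M;\bZ)[q^{-1}]$.

(iii) The $x_{\bfn}$ generate $H^*(M;\bZ)[q^{\pm 1}]$ as a $\bZ[q^{\pm 1}]$-module.
\end{lemma}

\begin{proof}
Write $\bfn = \bfe(\vec{m})$, and consider
\[
y = \nabla_1^{m_1} \cdots \nabla_r^{m_r}(1) \in H^*(M;\bZ)[q_1^{\pm 1},\dots,q_r^{\pm 1}].
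\]
By \eqref{eq:recursion}, the effect of $\delta_i$ on $[u]_{\vec{a}}\,\bfq^{\vec{a}}$ is to replace $a_i$ with $a_i - 1$. Hence \eqref{eq:intertwine} and \eqref{eq:givental} give
\[
\bfS(y) = \sum_{\bfe(\vec{a}) = -\bfn} [u]_{\vec{a}}\; \bfq^{\vec{a}}.
\]
Since $y$ is a Laurent polynomial, the left hand side has only finitely many terms with $|\vec{a}| \leq k$. This proves (i). It also shows that $x_{\bfn}$ is obtained from $y$ by setting all $q_i = q$.

For the total grading, in which $\deg(q_i) = 2$, the operator $q_i^{-1}(u_i \ast_{\bfq} \cdot)$ has degree $0$, and $\partial_{q_i}$ has degree $-2$. Therefore, $y$ is a sum of terms $h\,\bfq^{\vec{a}}$ with $\deg(h) + 2|\vec{a}| \leq 0$. In particular $|\vec{a}| \leq 0$, which proves (ii).

Finally, the only part of $\nabla_i$ which raises cohomological degree is $q_i^{-1}(u_i \smile \cdot)$. Hence
\[
x_{\bfe(\vec{m})} \in q^{-|\vec{m}|}\, u_1^{m_1} \cdots u_r^{m_r} + H^{<2|\vec{m}|}(M;\bZ)[q^{\pm 1}]
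\]
for every $\vec{m}$. Since the monomials in the $u_i$ span $H^*(M;\bZ)$, (iii) follows by induction on degree.
\end{proof}

\begin{example}
For $\bC P^1$ we have $N = \bZ$, and $u_1 = u_2 = h$ is the point class. Then $x_0 = 1$, $x_{\pm 1} = q^{-1}h$, and $x_{\pm 2} = 1 - q^{-2}h$.
\end{example}

\section{A formula for the inverse Frobenius\label{sec:formula}}
Call a family in $H^*(M;\bQ_p)((q))$ {\em summable} if the pole orders of its members are bounded, and for each $k$, their $q^k$-coefficients tend to zero $p$-adically. Such a family has a coefficientwise sum. That sum can be regrouped at will, and can be multiplied term by term with any fixed matrix of power series.

\begin{prop} \label{th:formula}
For every $\bfn \in N$,
\begin{equation} \label{eq:formula}
\Psi(q)\, x_{\bfn}(q) = \sum_{\vec{m}\,:\; \bfn + \bfe(\vec{m}) \in pN} d_{\vec{m}}\, q^{|\vec{m}|}\; x_{(\bfn + \bfe(\vec{m}))/p}\big(F(q)\big),
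\end{equation}
where the terms on the right form a summable family.
\end{prop}

\begin{proof}
By \eqref{eq:psi-0} and \eqref{eq:toric-gamma}, we have $\Psi_0([u]_{\vec{a}}) = \prod_i \Gamma_p(pu_i)^{-1} [pu_i]_{a_i}$. Apply Lemma \ref{th:identity} to each factor, substituting the nilpotent class $u_i$ for $z$, and multiply by $q^{|\vec{a}|}$. This gives
\begin{equation} \label{eq:one-term}
\Psi_0([u]_{\vec{a}})\, q^{|\vec{a}|} = \sum_{\vec{m} + p\vec{l} = \vec{a}} d_{\vec{m}}\, q^{|\vec{m}|}\; [u]_{\vec{l}}\; F(q)^{|\vec{l}|},
\end{equation}
where $\vec{l} \in \bZ^r$. Each term on the right is a multiple of $q^{|\vec{a}|}$, and the coefficients tend to zero.

We want to add up \eqref{eq:one-term} over all $\vec{a}$ with $\bfe(\vec{a}) = -\bfn$. Since $m_i \geq 0$, the inequality $a_i<0$ forces $l_i<0$. By \eqref{eq:support}, it follows that if $[u]_{\vec{a}} = 0$, then every single term on the right of \eqref{eq:one-term} vanishes. Lemma \ref{th:generators}(i) now shows that the terms, for all these $\vec{a}$ together, form a summable family.

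Group them according to $\vec{m}$. The condition on $\vec{l}$ is that $p\,\bfe(\vec{l}) = -(\bfn + \bfe(\vec{m}))$, so
\[
\Psi_0\, I_{\bfn}(q) = \sum_{\vec{m}\,:\; \bfn + \bfe(\vec{m}) \in pN} d_{\vec{m}}\, q^{|\vec{m}|}\; I_{(\bfn + \bfe(\vec{m}))/p}\big(F(q)\big).
\]
Apply $S(F(q))^{-1}$ to both sides. In view of \eqref{eq:psi} and \eqref{eq:i-and-x}, the result is \eqref{eq:formula}.
\end{proof}

\section{Overconvergence\label{sec:overconvergence}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Work in a basis of $H^*(M;\bZ)$. By Lemma \ref{th:generators}(ii), the entries of any $x_{\bfn}(F(q))$ lie in $\bZ[F(q)^{-1}]$. By Lemma \ref{th:ring}, the ring $R$ contains $F(q)^{-1}$ and all $d_{\vec{m}}\, q^{|\vec{m}|}$. Hence, each term on the right of \eqref{eq:formula} has entries in $R$. The inequalities defining $R$ are preserved under coefficientwise sums, so $\Psi x_{\bfn}$ has entries in $R$ for every $\bfn$.

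The ring $R[1/p]$ contains $\bQ_p[q^{\pm 1}]$. Therefore, Lemma \ref{th:generators}(iii) implies that the matrix $\Psi$ has entries in $R[1/p]$. Its determinant is invertible in that ring, by Lemmas \ref{th:formal}(ii) and \ref{th:ring}. By Cramer's rule, $\Psi^{-1}$ has entries in $R[1/p]$ as well. This means that its $q^k$-coefficient has valuation at least $-\sigma k - C$, for some constant $C$. By Lemma \ref{th:formal}(i), $\Phi_k$ is $\pi^k$ times that coefficient, so
\[
\val(\Phi_k) \geq \Big(\frac{1}{p-1} - \sigma\Big)k - C = \frac{p-1}{p^2}\,k - C.
\]
Hence $\Phi(t)$ converges on the open disc of radius $p^{(p-1)/p^2} > 1$.
\end{proof}

\begin{example}
This radius is optimal in general. On the Hirzebruch surface $F_1$, the only curve of Chern number $1$ is the exceptional curve $E$. The map $A_1$ is $x \mapsto (x \cdot E)E$ in degree $2$, and zero in the other degrees. Hence $\tau = -1$, and $\det \Phi(t)$ is a nonzero constant times $D(\pi t)$. The radius of convergence of that series is exactly $p^{(p-1)/p^2}$ \cite[Chapter 7]{robert}. This agrees with the growth rates observed numerically for $F_1$ in \cite[Appendix A]{bps}.
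\end{example}

\appendix
\section{Shift operators}
This Appendix is not needed for the proof of Theorem \ref{th:main}. It compares our geometric input with that of \cite{bps}, by deriving Theorem \ref{th:givental} from the latter. The idea that shift operators imply the mirror theorem is due to Iritani \cite{iritani-shift}.

Let $T$ be the torus acting on $M$, and $u_i^T$ the equivariant classes of the toric divisors. On $H^*_T(M;\bQ)[q_1^{\pm 1},\dots,q_r^{\pm 1},\hbar]$, consider the equivariant quantum connection $\nabla_i^T = \hbar\,\partial_{q_i} + q_i^{-1}(u_i^T \ast_{\bfq} \cdot)$. The shift operators $\tilde{S}_{\bfn}$, for $\bfn \in N$, are endomorphisms of the same space. They are linear in the $q_i$ and $\hbar$, and satisfy
\[
\tilde{S}_{\mathbf{0}} = \mathit{id}, \qquad
\tilde{S}_{\bfn}\tilde{S}_{\bfn'} = \tilde{S}_{\bfn+\bfn'}, \qquad
\nabla_i^T \tilde{S}_{\bfn} = \tilde{S}_{\bfn} \nabla_i^T, \qquad
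\tilde{S}_{\bfe_i}(1) = q_i^{-1}u_i^T.
\]
These properties go back to \cite{mcduff-tolman, iritani-shift, iritani-mirror}. In this normalization, they are the starting point of \cite[Section 5b]{bps}. They imply that
\[
\nabla_i^T \tilde{S}_{\bfn}(1) = \tilde{S}_{\bfn}(q_i^{-1}u_i^T) = \tilde{S}_{\bfn+\bfe_i}(1).
\]
By induction, $(\nabla_1^T)^{m_1} \cdots (\nabla_r^T)^{m_r}(1) = \tilde{S}_{\bfe(\vec{m})}(1)$. Set $\hbar = 1$, pass to ordinary cohomology, and apply \eqref{eq:intertwine}. It follows that $\delta_1^{m_1} \cdots \delta_r^{m_r}\, \bfS(1)$ depends only on $\bfe(\vec{m})$.

Write $\bfS(1) = \sum_{\bfe(\vec{a}) = 0} J_{\vec{a}}\, \bfq^{\vec{a}}$, so that $J_0 = 1$. Split a given $\vec{a}$ into its positive and negative parts, $\vec{a} = \vec{m} - \vec{m}'$. Then $\bfe(\vec{m}) = \bfe(\vec{m}')$, and therefore
\[
\delta_1^{m_1} \cdots \delta_r^{m_r}\, \bfS(1) = \delta_1^{m_1'} \cdots \delta_r^{m_r'}\, \bfS(1).
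\]
The coefficient of $\bfq^{-\vec{m}'}$ is $[u]_{\vec{m}}^{-1} J_{\vec{a}}$ on the left, and $[u]_{-\vec{m}'}$ on the right. Hence $J_{\vec{a}} = [u]_{\vec{m}} [u]_{-\vec{m}'} = [u]_{\vec{a}}$, which is \eqref{eq:givental}.

\begin{thebibliography}{99}

\bibitem{adolphson-sperber} A.~Adolphson and S.~Sperber. The Dwork-Frobenius operator on hypergeometric series. arXiv:2204.09814.

\bibitem{bps} S.~Bai, D.~Pomerleano, and P.~Seidel. $P$-adic Gamma classes and overconvergent Frobenius structures for quantum connections. arXiv:2509.26295.

\bibitem{beukers-vlasenko} F.~Beukers and M.~Vlasenko. Frobenius structure and $p$-adic zeta values. arXiv:2302.09603.

\bibitem{borisov-horja} L.~Borisov and R.~P.~Horja. On the better behaved version of the GKZ hypergeometric system. {\em Math. Ann.}, 357:585--603, 2013.

\bibitem{boyarsky} M.~Boyarsky. $p$-adic gamma functions and Dwork cohomology. {\em Trans. Amer. Math. Soc.}, 257:359--369, 1980.

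\bibitem{cox-katz} D.~Cox and S.~Katz. {\em Mirror symmetry and algebraic geometry}. Amer. Math. Soc., 1999.

\bibitem{cox-little-schenck} D.~Cox, J.~Little, and H.~Schenck. {\em Toric varieties}. Amer. Math. Soc., 2011.

\bibitem{dwork74} B.~Dwork. Bessel functions as $p$-adic functions of the argument. {\em Duke Math. J.}, 41:711--738, 1974.

\bibitem{givental} A.~Givental. A mirror theorem for toric complete intersections. In {\em Topological field theory, primitive forms and related topics}, Progr. Math. 160, pages 141--175. Birkh{\"a}user, 1998. arXiv:alg-geom/9701016.

\bibitem{iritani-mirror} H.~Iritani. A mirror construction for the big equivariant quantum cohomology of toric manifolds. {\em Math. Ann.}, 368:279--316, 2017.

\bibitem{iritani-shift} H.~Iritani. Shift operators and toric mirror theorem. {\em Geom. Topol.}, 21:315--343, 2017.

\bibitem{kedlaya} K.~Kedlaya. Frobenius structures on hypergeometric equations. arXiv:1912.13073.

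\bibitem{li-tian} J.~Li and G.~Tian. Comparison of algebraic and symplectic Gromov-Witten invariants. {\em Asian J. Math.}, 3:689--728, 1999.

\bibitem{mcduff-salamon} D.~McDuff and D.~Salamon. {\em $J$-holomorphic curves and symplectic topology}. Amer. Math. Soc., 2nd edition, 2012.

\bibitem{mcduff-tolman} D.~McDuff and S.~Tolman. Topological properties of Hamiltonian circle actions. {\em Int. Math. Res. Pap.}, 2006, Art. ID 72826.

\bibitem{robert} A.~Robert. {\em A course in $p$-adic analysis}. Springer, 2000.

\bibitem{shapiro} I.~Shapiro. Frobenius map and the $p$-adic Gamma function. arXiv:1006.0382.

\bibitem{sperber77} S.~Sperber. $p$-adic hypergeometric functions and their cohomology. {\em Duke Math. J.}, 44:535--589, 1977.

\end{thebibliography}
\end{document}
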